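\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\htop}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cO}{\mathcal O}

\title[A Corrected Criterion for Power Series Rings]{A Corrected Criterion for Unique Factorization of Power Series Rings in Dimension at Most~3}
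\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R\supseteq\Q$ be a Noetherian UFD of dimension at most three. A recent theorem of Paran states that $R[[t]]$ is a UFD exactly when $\overline{q^2}\subseteq q$ for all parameter ideals $q$ of the height-two localizations of $R$, and the height-three localizations have depth three. We give a short proof that these conditions are necessary. We show by a two-dimensional example that they are not sufficient, and we prove that the criterion becomes correct when one also requires the height-two localizations to have normal completions. The proof of necessity replaces formal algebraization and deformation theory by an ascending chain argument in local cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Unique factorization passes from a ring $R$ to $R[t]$, but not always to $R[[t]]$. The first counterexamples, which settled a question of Krull, are due to Samuel \cite{Samuel}. Salmon \cite{Salmon} then found one in which $R$ is complete and local.

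Danilov \cite{Danilov} studied the divisor classes of $R[[t]]$ by means of line bundles on infinitesimal thickenings of open subsets of $\Spec R$. He showed that the primes of depth two control the problem, and he obtained a criterion for excellent rings containing $\Q$. Lipman \cite{Lipman1979} proved the reduction to depth two for all normal Noetherian domains.

Paran \cite{Paran} has recently treated coefficient rings that need not be excellent. His main result \cite[Theorem~1.1]{Paran} asserts that, for a Noetherian UFD $R\supseteq\Q$ with $\dim R\leq3$, the ring $R[[t]]$ is a UFD if and only if conditions (i) and (ii) below hold. We give a simpler proof of the ``only if'' half, in full generality. The ``if'' half is false as stated. We prove it under an additional condition, which we also show to be necessary. A bar over an ideal denotes integral closure.

\begin{theorem}[Corrected criterion]\label{thm:main}
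Let $R\supseteq\Q$ be a Noetherian UFD with $\dim R\leq3$. Then $R[[t]]$ is a UFD if and only if the following three conditions hold:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
\item $\overline{q^2}\subseteq q$ whenever $\htop\p=2$ and $q=(u,v)R_\p$ is $\p R_\p$-primary;
\item $\depth R_\p=3$ whenever $\htop\p=3$;
\item the completion $\widehat{R_\p}$ is normal whenever $\htop\p=2$.
\end{enumerate}
\end{theorem}

Condition (iii) is automatic when $R$ is excellent. In general it does not follow from the other two.

\begin{theorem}[Counterexample]\label{thm:example}
There is a two-dimensional Noetherian local UFD $A\supseteq\Q$ with completion $\Q[[x,y,z]]/(xy)$. Every such $A$ satisfies \textup{(i)} and \textup{(ii)}, but $A[[t]]$ is not a UFD.
\end{theorem}

The localization statement \cite[Corollary~1.2]{Paran} survives the correction.

\begin{corollary}[Localization]
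Let $R$ be as in Theorem~\ref{thm:main}. If $R[[t]]$ is a UFD, then so is $R_\p[[t]]$ for each prime $\p$.
\end{corollary}
\begin{proof}
Conditions (i)--(iii) concern only the local rings of $R$.
\end{proof}

The necessity of (ii) is a case of the following result, whose original proof occupies Sections~3 and~4 of \cite{Paran}.

\begin{theorem}[{Paran's depth obstruction \cite[Theorem~1.3]{Paran}}]\label{thm:depth}
If a Noetherian UFD $R\supseteq\Q$ has a maximal ideal $\p$ with $\htop\p\geq3$ and $\depth R_\p=2$, then $R[[t]]$ is not a UFD.
\end{theorem}

Our method is as follows. The obstructions to extending the sections of a formal line bundle, one power of $t$ at a time, form an ascending chain of submodules of a local cohomology module. If $R[[t]]$ is a UFD and the bundle is nontrivial to first order, this chain cannot be stationary. The chain over $R$ lies inside the chain over a completion of $R$, so one can bound it there without descending any module.

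All rings are commutative Noetherian $\Q$-algebras. Besides textbook commutative algebra, including local duality, we use three published results. The last two are needed only for the counterexample.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.7em]
\item If $A$ is a two-dimensional local domain with normal completion, there is a projective birational morphism $X\to\Spec A$ with $X$ regular \cite{Lipman1978}, \cite[Tag~0BGP]{Stacks}.
\item A complete local ring of depth at least two that contains $\Q$ is the completion of a local UFD \cite{Heitmann}.
\item Every ideal $I$ of a two-dimensional regular local ring satisfies $\overline{I^2}\subseteq I$ \cite[Corollary~5.4]{LT}.
\end{enumerate}

Section~2 sets up the chain argument. Section~3 proves that (i) is necessary and that (i)--(iii) are sufficient. Section~4 proves Theorems~\ref{thm:depth} and~\ref{thm:example}. Section~5 is needed only for the necessity of the new condition (iii) at nonmaximal primes. Section~6 assembles Theorem~\ref{thm:main} and compares the argument with earlier work.

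\section{Formal line bundles and their obstructions}

Let $\fa$ be a proper ideal of grade at least two in a ring $R$. Cover $U=\Spec R\setminus V(\fa)$ by finitely many nonempty opens $D(f_i)$. Then $\Gamma(U,\cO_U)=R$, and we put $H=H^1(U,\cO_U)=H^2_\fa(R)$. Since $H^0_\fa(R)=H^1_\fa(R)=0$, we have the standard identifications
\begin{equation}\label{eq:standard}
H^0_\fb(H)=H^2_\fb(R)\quad(\fb\supseteq\fa),\qquad (0:_H\fa^N)=\Ext^2_R(R/\fa^N,R).
\end{equation}

A \emph{formal line bundle} $L$ on $U$ is a multiplicative cocycle $g_{ij}\in1+tR_{f_if_j}[[t]]$, taken up to refinement and up to coboundaries from the groups $1+tR_{f_i}[[t]]$. By means of the logarithm, formal line bundles correspond bijectively to series
\[
\log L=\sum_{n\geq1}\gamma_nt^n,\qquad\gamma_n\in H.
\]
A \emph{section} of $L$ is a family $a_i\in R_{f_i}[[t]]$ with $a_i=g_{ij}a_j$. Its constant terms glue to an element of $R$. Let $M$ be the module of sections, and let $M_n$ be the module defined by the same equations modulo $t^n$. Let $J$ and $J_n$ be the corresponding ideals of constant terms, so that $R=J_1\supseteq J_2\supseteq\dots\supseteq J$.

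Given $\sigma\in M_n$, lift its components to series $a_i$. The coefficients of $t^n$ in $a_i-g_{ij}a_j$ form an additive cocycle. Its class $\partial\sigma\in H$ vanishes exactly when $\sigma$ lifts to $M_{n+1}$. Put $E_n=\partial M_n$. Since $\partial(t\tau)=\partial\tau$ for $\tau\in M_{n-1}$, we obtain a chain $0=E_0\subseteq E_1\subseteq\dots\subseteq H$. Moreover,
\begin{equation}\label{eq:chain}
J_n/J_{n+1}\ \simeq\ M_n/(tM_{n-1}+\operatorname{im}M_{n+1})\ \simeq\ E_n/E_{n-1}.
\end{equation}
As $H$ is $\fa$-power torsion, each $J_n$ therefore contains a power of $\fa$.

\begin{lemma}[Chain test]\label{lem:chain}
Suppose that $R[[t]]$ is a UFD and that $\gamma_1\neq0$. Then
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em]
\item $J$ is a proper principal ideal;
\item the chain $(E_n)$ is not stationary.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ideal $J$ is proper because $1\in M_1$ has obstruction $-\gamma_1$. Assume $J\neq0$ and put $B=R[[t]]$. The $B$-module $M$ is torsion-free and $t$-adically separated, and $M/tM\simeq J$. Hence $M$ is finite, and localizing at $(t)$ shows that it has rank one. Removing a greatest common divisor, we may write $M=\fb\mu$, where $\mu=(\mu_i)\in M\otimes_B\operatorname{Frac}B$ and the ideal $\fb$ contains nonzero coprime elements $p,p'$. The equality $(p)\cap(p')=(pp')$ persists in the flat $B$-algebra $R_{f_i}[[t]]$. This domain contains $p\mu_i$ and $p'\mu_i$, so it contains $\mu_i$. Thus $\mu\in M$ and $M=B\mu$, and $J$ is principal.

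(b) Suppose $E_n=E_c$ for all $n\geq c$. Given $\sigma\in M_n$ with $n>c$, choose $\tau\in M_c$ with $\partial\tau=\partial\sigma$. Then $\sigma-t^{n-c}\tau$ lifts to $M_{n+1}$. If we start in $M_{c+1}$ and repeat this step, the results converge $t$-adically to a section with unchanged constant term. So $J=J_{c+1}$ contains a power of $\fa$, contrary to (a).
\end{proof}

For a prime $\p$ of height at least two in a UFD $R$, we write $(T,\m)$ for the completion of $R_\p$. Then $\depth T\geq2$ and $H^2_\m(T)=H^2_\p(R)_\p$.

\begin{lemma}[Testing in the completion]\label{lem:completion}
Suppose that the punctured spectrum of $T$ carries a formal line bundle $L$ such that $\gamma_1\neq0$ and $T/J$ has finite length. Then $R[[t]]$ is not a UFD in either of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em]
\item $\p$ is maximal;
\item $\depth R_\n\geq3$ for all primes $\n\supsetneq\p$, and for some $s\in R\setminus\p$ all the classes $s^n\gamma_n$ lie in the image of $H^2_\p(R)$.
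\end{enumerate}
\end{lemma}
\begin{proof}
Put $H=H^2_\p(R)$. In case (a) we have $H=H_\p$, so (b) holds with $s=1$. In case (b), \eqref{eq:standard} shows that $H$ has no associated prime other than $\p$, so $H\subseteq H_\p$. After the substitution $t\mapsto st$, which preserves $J$, the bundle $L$ is the pullback of a formal line bundle $L'$ on $\Spec R\setminus V(\p)$.

Sections pull back, so $E_n(L')\subseteq E_n(L)$. By \eqref{eq:chain}, the length of $E_n(L)$ is at most the length $N$ of $T/J$. Hence every $E_n(L')$ lies in $(0:_H\p^N)$, which is a finite $R$-module by \eqref{eq:standard}. The chain $(E_n(L'))$ is therefore stationary, and Lemma~\ref{lem:chain}(b) applies.
\end{proof}

\section{The parameter-ideal condition and sufficiency}

For condition (i), enough sections can be written down directly.

\begin{proposition}[Necessity of the parameter-ideal condition]\label{prop:parameter}
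If $R$ and $R[[t]]$ are UFDs, then $R$ satisfies \textup{(i)}.
\end{proposition}
\begin{proof}
Let $q=(u,v)R_\p$ be as in (i) and let $z\in\overline{q^2}$. Multiplying by units of $R_\p$, we may assume that $u,v$ are coprime elements of $R$, and that $z\in R$ satisfies an equation of integral dependence of degree $m$ over $(u,v)^2R$. Then $h=z/(uv)$ satisfies a monic equation of degree $m$ over $\Lambda=R[u/v,v/u]$. So $F=u^{2m}\Lambda[h]$ is spanned over $R$ by the elements $z^lu^iv^j$ with $0\leq l<m$ and $i+j=2m-2l$. In each of them $i\geq0$ or $j\geq0$, whence
\[
F=(F\cap R_u)+(F\cap R_v).
\]
Let $a_0=b_0$ be $u^{2m}$ or $v^{2m}$. Since $a_0\in F$ and $hF\subseteq F$, we can solve $ha_{n-1}=b_n-a_n$ recursively with $a_n\in F\cap R_u$ and $b_n\in F\cap R_v$. Then $\sum b_nt^n=(1+th)\sum a_nt^n$.

Thus the bundle $1+th$ on $D(u)\cup D(v)$ has $u^{2m},v^{2m}\in J$. Lemma~\ref{lem:chain}(a) forces $\gamma_1=0$, that is, $h\in R_u+R_v$. Hence $z(uv)^{n-1}\in(u^n,v^n)$ for some $n$. As $u,v$ is a regular sequence, $z\in(u,v)$.
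\end{proof}

In the other direction, normality of the completions provides a resolution of singularities.

\begin{proposition}[Sufficiency]\label{prop:sufficient}
Let $R$ be a UFD that satisfies \textup{(i)} and \textup{(iii)}, and suppose that $\depth R_\p\geq3$ whenever $\htop\p\geq3$. Then $R[[t]]$ is a UFD.
\end{proposition}
\begin{proof}
Let $P\neq(t)$ be a height-one prime of the normal domain $R[[t]]$. Then $P/tP$ is a nonzero ideal of $R$, so it is isomorphic to an ideal $I$ contained in no height-one prime. If $I=R$, then $P$ is principal by Nakayama's lemma. Suppose instead that $I$ has a minimal prime $\p$. Put $A=R_\p$, $B=A[[t]]$ and $N=PB$. Since $B$ is flat over $R[[t]]$, the module $N$ is reflexive and $N/tN\simeq IA$.

Lift nonzero generators $f_i$ of $IA$ to elements $m_i\in N$. The $t$-adic completion of $N_{f_i}$ is free over $A_{f_i}[[t]]$ with basis $m_i/f_i$, and these bases agree modulo $t$. They define a formal line bundle $L$ on the punctured spectrum $U$ of $A$. The module $N$ embeds in the module of sections of $L$, with ideal of constant terms $IA$.

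It suffices to prove that $L$ is trivial. Indeed, $N$ is then isomorphic to an ideal $N'\subseteq B$ with $N'+tB=IB+tB$, so that $N'$ is proper and $\dim B/N'\leq1$. But $N'$ is reflexive, so it lies in a height-one prime $Q$, and $\dim B/Q\geq\depth B-1\geq2$. This is a contradiction.

If $\htop\p\geq3$, then $H^2_{\p A}(A)=0$ and $L$ is trivial. Let $\htop\p=2$ and take $X\to\Spec A$ as in (A). Since $A$ is a UFD, $X$ is the blowup of an ideal $\fb$ that is $\p A$-primary; if $A$ is regular, we take $\fb=\p A$. The residue field is infinite, so $\fb$ has a reduction $(u,v)$, and the two affine charts $X_u,X_v$ cover $X$. A function on $X_u\cap X_v$ has the form $z/(uv)^n$, where, by (i),
\[
z\in\fb^{2n}\subseteq\overline{(u^n,v^n)^2}\subseteq(u^n,v^n).
\]
Hence $\cO(X_u\cap X_v)\subseteq A_u+A_v$.

The scheme $Y=X\times_A\Spec B$ is the blowup of $\fb B$. It is regular, because its closed points lie on the regular Cartier divisor $\{t=0\}=X$. Thus $\mathcal N=(N\cO_Y)^{**}$ is invertible. Tensor $\mathcal N$ with the pullback under $Y\to X$ of $(\mathcal N|_X)^{-1}$. The result is trivial on $X$, and it still agrees with $N$ over $U$, since $\mathcal N|_X$ is trivial on $U$. Its $t$-adic completion is therefore given on the two affine charts by some $g\in1+t\cO(X_u\cap X_v)[[t]]$, and $g$ represents $L$. All coefficients of $\log g$ lie in $A_u+A_v$, so $L$ is trivial.
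\end{proof}

\section{Singular curves in the completion}\label{sec:curves}

Let $T=\widehat{R_\p}$ be as in Section~2, and let $U$ be its punctured spectrum. Call a prime $\q\subset T$ \emph{critical} if
\[
\dim T/\q=1,\qquad\depth T_\q=1,\qquad T_\q\text{ is not a DVR}.
\]
Such a prime contains a nonzerodivisor. Inside the total ring of fractions, put $S=(T:\q)\simeq\Hom_T(\q,T)$. We have $\q S=\q$, for otherwise $\q T_\q$ would be invertible and $T_\q$ would be a DVR. Thus $S=(\q:\q)$ is a ring, finite over $T$, and $\q$ is an ideal of $S$. The module $C=S/T\simeq\Ext^1_T(T/\q,T)$ is killed by $\q$, and it is nonzero because $\depth T_\q=1$. Being a dual, $S$ has depth at least two. Taking cohomology on $U$ therefore gives an exact sequence
\begin{equation}\label{eq:conductor}
0\longrightarrow T\longrightarrow S\longrightarrow C_\q\longrightarrow H^2_\m(T).
\end{equation}
In particular $C\subseteq C_\q$, and $C_\q/C$ embeds in $H^2_\m(T)$.

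Let $r\in\m\setminus\q$. The opens $D(r)$ and $V=U\setminus V(\q)$ cover $U$, and $S$ coincides with $T$ over $V$. So an element $y\in S_r$ is a function on $D(r)\cap V$. Its \v Cech class $[y]\in H^2_\m(T)$ is the image under \eqref{eq:conductor} of its residue in $C_r=C_\q$. For $\xi\in S$, it follows that
\begin{equation}\label{eq:nonzero}
[\xi/r]\neq0\quad\text{if}\quad\xi\notin T+\m S.
\end{equation}
Such elements $\xi$ exist by Nakayama's lemma.

\begin{proposition}[Gluing along a critical prime]\label{prop:critical}
For $y\in S_r$, let $L_y$ be the formal line bundle with transition function $1+ty$ from $D(r)$ to $V$. Then $\gamma_n=(-1)^{n-1}[y^n]/n$, and $T/J$ has finite length. Consequently, if $\p$ is maximal and $T$ has a critical prime, then $R[[t]]$ is not a UFD.
\end{proposition}
\begin{proof}
The formula for $\gamma_n$ is the expansion of $\log(1+ty)$. Write $y=\xi/r^k$ with $\xi\in S$. The following pairs, whose components are on $D(r)$ and $V$ respectively, are sections:
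\[
(r^k,\ r^k+t\xi),\qquad\bigl(c(1+ty)^{-1},\ c\bigr)\quad(c\in\q).
\]
For the second we use $\q S_r\subseteq T_r$. So $J$ contains the $\m$-primary ideal $(r^k,\q)$. The last assertion follows from \eqref{eq:nonzero} and Lemma~\ref{lem:completion}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The module $H=H^2_\p(R)=H^2_\m(T)$ is nonzero. If it has finite length, apply Lemma~\ref{lem:chain}(b) to $\log L=t\gamma$ for any $0\neq\gamma\in H$. Otherwise we find a critical prime. Every associated prime of $T$ has dimension at least $\depth T=2$, so $\depth T_\q\geq1$ whenever $\dim T/\q=1$.

Write $T$ as a quotient of a complete regular local ring $D$ of dimension $n$. The Matlis dual $\Ext_D^{n-2}(T,D)$ of $H$ has infinite length, so its support contains a prime $\q$ with $\dim T/\q=1$. Local duality at $\q$ gives $H^1_{\q T_\q}(T_\q)\neq0$, and hence $\depth T_\q=1$. If $T_\q$ is not a DVR, then $\q$ is critical.

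If $T_\q$ is a DVR, then, since $T$ is catenary, $\q$ contains a minimal prime $\mathfrak r$ with $\dim T/\mathfrak r=2$. There are other minimal primes, as $\dim T\geq3$. Also $U$ is connected, since $\Gamma(U,\cO_U)=T$ is local. So some $\q'\in U$ contains $\mathfrak r$ and a second minimal prime. Then $\dim T/\q'=1$, $\depth T_{\q'}\leq\htop(\q'/\mathfrak r)=1$, and $T_{\q'}$ is not a domain. Thus $\q'$ is critical. In both cases Proposition~\ref{prop:critical} applies.
\end{proof}

Critical primes also occur in dimension two, where condition (i) does not always detect them.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $(D,\n)=\Q[[x,y,z]]$ and $T=D/(xy)$. By (B), $T$ is the completion of a local UFD $A$. Any such $A$ has dimension two, and it contains $\Q$ because the nonzero integers are units of $T$. The prime $(x,y)T$ is critical, so $A[[t]]$ is not a UFD by Proposition~\ref{prop:critical}. Condition (ii) is vacuous.

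To check (i), we compare $T$ with the rings
\[
T_n=D/(xy-z^n)\simeq\Q[[a^n,b^n,ab]].
\]
Each $T_n$ is a direct summand of $\Q[[a,b]]$ as a $T_n$-module. By (C), therefore, $\overline{I^2}\subseteq I$ for every ideal $I$ of $T_n$.

Let $u,v$ be parameters of $A$ and let $w\in A$ be integral over $(u,v)^2$. Lift these elements to $D$ and put $q=(u,v)D$. There is a relation
\[
w^m+a_1w^{m-1}+\dots+a_m\in(xy),\qquad a_i\in q^{2i}.
\]
The ideal $\fb=q^{2m}+(xy)$ is $\n$-primary, so $z^n\in\n\fb$ for some $n$. By Nakayama's lemma, $\fb=q^{2m}+(xy-z^n)$. After changing $a_m$ by an element of $q^{2m}$, the relation shows that $w$ is integral over $q^2T_n$. Hence
\[
w\in q+(xy-z^n)\subseteq q+\fb=q+(xy).
\]
The original element $w$ thus lies in $(u,v)T\cap A=(u,v)A$.
\end{proof}

\section{Nonmaximal primes of height two}

When $\p$ is not maximal, Lemma~\ref{lem:completion}(b) requires control of the denominators of the classes $[y^n]$. We obtain it by choosing the numerator of $y$ to be, modulo $\q$, a simple root of a polynomial over $R_\p$. The notation is that of Section~\ref{sec:curves}.

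\begin{lemma}[Growth of denominators]\label{lem:denominators}
Suppose that $\htop\p=2$ and that $T$ has a critical prime $\q$. Then there are $r\in\m\setminus\q$, $y\in S_r$ and $s\in R\setminus\p$ such that $[y]\neq0$ and $s^n[y^n]$ lies in the image of $H^2_\p(R)$ for all $n\geq1$.
\end{lemma}
\begin{proof}
Put $A=R_\p$, and note that $T$ is Cohen--Macaulay of dimension two. Fix $r_0\in\p\setminus\q$, which is a nonzerodivisor of $T$. The ring $K=(S/\q)_{r_0}$ is a finite algebra over the field $k=(T/\q)_{r_0}$, and $K/k=C_\q$.

Suppose that some $0\neq\epsilon\in K$ has square zero. Then $\epsilon\notin k$. Since $\bigcap_jr_0^jC=0$, the residue of $\epsilon/r_0^j$ in $C_\q$ lies outside $C$ for some $j$. A lift $y\in S_{r_0}$ of $\epsilon/r_0^j$ has $[y]\neq0$ and $[y^n]=0$ for $n\geq2$, so it suffices to clear the denominator of $[y]$. From now on, assume that $K$ is reduced.

\emph{Step 1: a separable equation.} Choose $\xi\in S\setminus(T+\m S)$. Its image in $K$ has a separable minimal polynomial over $k$, of degree $d\geq2$. Multiplying by a large power of $r_0$ and lifting, we get $f\in T[X]$ of degree $d$, with leading coefficient a positive power of $r_0$ and with $f(\xi)\in\q$. Subtracting this constant, we may assume $f(\xi)=0$.

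Take a nonzerodivisor $c_0\in\q$. For $\lambda\in\Q$, the polynomial $\lambda c_0(X-\xi)$ lies in $\q[X]$, and we may add it to $f$. Over the residue field at a minimal prime of $T$, the sum has the form $(X-\xi)(h+\lambda c_0)$ with $\deg h=d-1\geq1$. This is separable for all but finitely many $\lambda$. We may therefore assume that the resultant $\rho=\Res(f,f')$ is a nonzerodivisor. It is divisible by $r_0$, and it lies outside $\q$ because $f$ is separable over $k$. Choose $c\in\q$ and $e\geq1$ with $\m^e\subseteq(\rho,c^2)$, and put $N=4e(d+1)$.

\emph{Step 2: approximation.} The element $f'(\xi)$ divides $\rho$ in $S$, so it generates an open ideal of the $\m$-adically complete ring $S/\q$. Choose $f_1\in A[X]$ of degree $d$, congruent to $f$ modulo $\m^{N'}$ with $N'\gg N$. Hensel's lemma \cite[Theorem~7.3]{Eisenbud} in $S/\q$ gives $\xi_1\in\xi+\m^NS$ with $f_1(\xi_1)\in\q$. Since $f(\xi)=0$, we also have $f_1(\xi_1)\in\m^NS$. Choose $p,c_1\in A$ congruent modulo $\m^N$ to the elements $c\xi_1,c\in T$, and put
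\[
r=\Res(f_1,f_1')\in A,\qquad y=\xi_1/r,\qquad\eta=p/c_1,\qquad w=rcc_1.
\]
By Nakayama's lemma, $(r,cc_1)=(\rho,c^2)\supseteq\m^e$. Hence $r,cc_1$ is a regular sequence, $r\in\m\setminus\q$, and $[y]\neq0$ by \eqref{eq:nonzero}. We compute classes in $H^2_\m(T)=T_w/(T_r+T_{cc_1})$. For a variable $\tau$, put $x=\eta+\tau(\xi_1-\eta)$. Our choices give
\begin{equation}\label{eq:small}
\xi_1-\eta\in w^{-1}\m^N,\qquad x\in w^{-1}T[\tau],\qquad f_1(x)\in w^{-d}\m^NT[\tau].
\end{equation}

\emph{Step 3: a representative of $[y^n]$ over $A$.} Write $af_1+bf_1'=1$, with $a,b\in r^{-1}A[X]$ of degree less than $d$. Fix $n\geq1$, put $P_0=X^n$ and $Q_0=nX^{n-1}$, and define
\[
P_{j+1}=P_j-\frac{f_1^{j+1}bQ_j}{j+1},\qquad Q_{j+1}=aQ_j-\frac{(bQ_j)'}{j+1}.
\]
By induction, $P_j\equiv X^n\pmod{f_1}$ and $P_j'=f_1^jQ_j$. Also $r^nQ_n$ lies in $A[X]$ and has degree less than $nd$. Since $f_1(\xi_1)\in\q$, the congruence gives $[y^n]=[P_n(\xi_1)/r^n]$. With $\nu=2n(d+1)$, the estimates \eqref{eq:small} give
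\[
\frac{P_n(\xi_1)-P_n(\eta)}{r^n}=\frac{\xi_1-\eta}{r^n}\int_0^1f_1(x)^nQ_n(x)\,d\tau\ \in\ w^{-\nu}\m^{Nn},
\]
where the integral is that of a polynomial over a $\Q$-algebra. Now $\m^{Nn}=\m^{2e\nu}\subseteq(r^\nu,(cc_1)^\nu)$, so this difference lies in $T_r+T_{cc_1}$. Thus $[y^n]$ is represented by $z_n=P_n(\eta)/r^n\in A_{rc_1}$.

\emph{Step 4: denominators.} Choose coprime $u,v\in R$ that are associates of $r,c_1$ in $A$. The recursion expresses $z_n$ as a polynomial over $\Q$, of degree $O(n)$, in finitely many fixed elements of $A_{uv}$: these are $\eta$, $1/r$ and the coefficients of $f_1,a,b$. So there are $s_0\notin\p$ and $m\geq1$ with $z_n\in(s_0uv)^{-mn}R$ for all $n$. Choose $s_1\notin\p$ and $l\geq1$ with $s_1\p^l\subseteq(u,v)^2R$, and put $s=(s_0s_1)^m$. Then $s^nz_n\in s_1^{mn}(uv)^{-mn}R$, so its class in $H^2_{(u,v)}(R)$ is killed by $\p^{lmn}$. By \eqref{eq:standard}, this class belongs to $H^2_\p(R)$.
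\end{proof}

\section{The corrected criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three conditions are sufficient by Proposition~\ref{prop:sufficient}. Suppose that $R[[t]]$ is a UFD. Proposition~\ref{prop:parameter} gives (i). A height-three prime is maximal and has depth at least two, so Theorem~\ref{thm:depth} gives (ii).

Finally, let $\htop\p=2$ and suppose that $T=\widehat{R_\p}$ is not normal. As $T$ is Cohen--Macaulay, Serre's criterion gives a height-one prime $\q$ with $T_\q$ not regular. This prime is critical. Take $y$ as in Lemma~\ref{lem:denominators}. By (ii) and Proposition~\ref{prop:critical}, the bundle $L_y$ satisfies the hypotheses of Lemma~\ref{lem:completion}(b), a contradiction. This proves (iii).
\end{proof}

\subsection{Relation with earlier work}

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.65em,itemsep=.35em]
\item \textbf{The step that fails in \cite{Paran}.} Proposition~2.1 there asserts that a two-dimensional local UFD $A$ satisfying (i) is pseudo-rational, and that $A[[t]]$ is therefore a UFD. The second implication is attributed to \cite[footnote~8, p.~539]{Lipman1975}, whose wording we have not been able to check. Theorem~\ref{thm:example} shows that the conclusion needs a further hypothesis. That $A[[t]]$ is not a UFD in our example also follows from \cite[Proposition~3.4]{Paran}, applied to $S=\Q[[x,z]]\times\Q[[y,z]]$.

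\item \textbf{The three cocycles.} The transition functions $1+tz/(uv)$, $\exp(t\gamma)$ and $1+t\xi/r$ are those of \cite[Propositions~2.2, 3.1 and~3.4]{Paran}. The first goes back in substance to Samuel \cite{Samuel}, and the second to Danilov \cite{Danilov}. The embedding in \eqref{eq:conductor} and the device of rescaling $t$ also appear in \cite{Paran}.

\item \textbf{The simplifications.} Section~2 and the recursion in Proposition~\ref{prop:parameter} replace Grothendieck's existence theorem, formal algebraization and the deformation-theoretic descent used in \cite{Paran}. The argument for Lemma~\ref{lem:chain}(b) is an elementary form of the Mittag-Leffler argument in Grothendieck's theory of formal functions. The single ring $(\q:\q)$, familiar from the Grauert--Remmert normality criterion, replaces the coherence theorem for pushforwards, the nilpotent obstruction and the analysis of primary components. The connectedness argument is Hartshorne's \cite{Hartshorne}. The recursion in Lemma~\ref{lem:denominators} is a variant of Hermite reduction.

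\item \textbf{Sufficiency.} Proposition~\ref{prop:sufficient} is a direct proof, for UFDs containing $\Q$, of a statement of classical type. Its case $\htop\p\geq3$ is the Danilov--Samuel reduction \cite{Danilov,Lipman1979}. The use of a resolution in height two follows the approach of Danilov \cite{Danilov}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Danilov} V.~I. Danilov, \emph{Rings with a discrete group of divisor classes}, Math. USSR-Sb. \textbf{12} (1970), 368--386.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem{Heitmann} R.~C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

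\bibitem{Lipman1975} J.~Lipman, \emph{Unique factorization in complete local rings}, Proc. Sympos. Pure Math. \textbf{29}, Amer. Math. Soc., 1975, 531--546.

\bibitem{Lipman1978} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem{Lipman1979} J.~Lipman, \emph{Rings with discrete divisor class group: theorem of Danilov--Samuel}, Amer. J. Math. \textbf{101} (1979), 203--211.

\bibitem{LT} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{Paran} E.~Paran, \emph{Unique factorization of power series rings over $\Q$-UFDs of dimension at most 3}, arXiv:2610.24551 (2026).

\bibitem{Salmon} P.~Salmon, \emph{Su un problema posto da P.~Samuel}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{40} (1966), 801--803.

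\bibitem{Samuel} P.~Samuel, \emph{On unique factorization domains}, Illinois J. Math. \textbf{5} (1961), 1--17.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
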